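\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\bu}{\bar u}
\newcommand{\tI}{\bar t_{\rm I}}
\newcommand{\tII}{\bar t_{\rm II}}
\newcommand{\tIII}{\bar t_{\rm III}}
\newcommand{\tK}{\widetilde K}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\title{Rectangular Recurrence Relations for All Simple Lie Algebras\\ and All Finite-Dimensional Auxiliary Spaces}
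\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rectangular recurrence relations express an off-shell Bethe vector with additional parameters through monodromy entries acting on smaller Bethe vectors. They are known for the classical Lie algebras, with the vector representation as auxiliary space. We prove them for the Yangian of every simple Lie algebra, the five exceptional ones included, and for every finite-dimensional auxiliary module. All the relations are entries of one matrix identity in a shuffle algebra, and their coefficients are given by a finite formula. The same identity yields the action of every monodromy entry on the Bethe vectors and, on shell, the eigenvalue equations for all transfer matrices. A complete recursion for $G_2$ is written out.
\end{abstract}

\section{Introduction}

We study quantum integrable models whose symmetry is the Yangian $Y(\g)$ of a complex simple Lie algebra $\g$. A finite-dimensional $Y(\g)$-module $V$, the auxiliary space, defines a monodromy matrix $T(z)$. The algebraic Bethe ansatz builds from its entries vectors $\BB(\bt)$ that depend on one set of parameters for each simple root. These vectors are called on-shell when the parameters solve the Bethe equations, and off-shell when the parameters are free.

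Beyond rank one, the nested ansatz \cite{KR} gives complicated expressions for $\BB(\bt)$, and recurrence relations are the practical way to work with them. Liashyk, Pakuliak and Ragoucy \cite[Theorems 3.1 and 4.1]{LPR1} found a general family of such relations for $\mathfrak{gl}_n$ and $\mathfrak{o}_{2n+1}$. For each pair of indices $\ell<k$, a Bethe vector with enlarged sets of parameters is a combination of the vectors $T_{i,j}(z)\BB(\tII)$ with $i\le\ell$, $j\ge k$ and $\tII\subset\bt$. They called these relations rectangular. In \cite{LPR2} they extended them to $\mathfrak{sp}_{2n}$ and $\mathfrak{o}_{2n}$, together with the action formulas and the eigenvector property. In \cite{LPR3} they identified their vectors with projections of products of Drinfeld currents. To our knowledge these are the most general results available for Yangians of simple Lie algebras. They rely on the explicit $R$-matrix of the vector representation of a classical algebra.

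Some other parts of the Bethe ansatz are understood more generally. Enriquez, Khoroshkin and Pakuliak \cite{EKP} defined weight functions for quantum affine algebras of any type, and their eigenvector property was proved for $\mathfrak{gl}_n$ in \cite{FKPR}. Frenkel and Hernandez \cite{FH} established the form of the transfer matrix eigenvalues for untwisted quantum affine algebras. Aganagic and Okounkov \cite{AO} constructed Bethe eigenfunctions for representations coming from Nakajima quiver varieties. Gerrard \cite{Ge} proposed a nesting scheme for any simple $\g$.

Here we remove both restrictions of \cite{LPR1,LPR2}. Our main result, Theorem~\ref{main}, gives the rectangular recurrence relations for every simple $\g$ and every finite-dimensional $V$, in any model with a vacuum vector. It covers $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. For the classical series it adds the spinor modules and all other auxiliary spaces. The Bethe vectors do not depend on $V$, and the relations attached to any one non-trivial $V$ determine all of them (Corollary~\ref{elem}). As an application, Theorem~\ref{onshell} proves the eigenvalue equations for all $\g$ and $V$.

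Three ideas are borrowed. The use of the zero mode action as a defining property of Bethe vectors comes from \cite{LPR1,LPR2}. The existence of the vectors rests on the triangular factor of the universal $R$-matrix constructed by Gautam, Toledano Laredo and Wendlandt \cite{GTLW}, and the form of our main identity is suggested by their cocycle equation. The reading of the Bethe equations as a cyclicity property of a shuffle product is due to Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, for quantum toroidal $\mathfrak{gl}_1$. In place of the case by case induction on $\ell$ and $k$ used in \cite{LPR1}, we show that the two sides of the matrix identity solve the same triangular linear equation.

Section~\ref{sec:prelim} fixes the notation and defines the Bethe vectors. Section~\ref{sec:main} contains the main theorem and its consequences. In Section~\ref{sec:special} we specialize to thin auxiliary modules, compare with \cite{LPR1}, and treat $G_2$. Section~\ref{sec:concl} concludes, and the longer proofs are given in three appendices.

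\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic context}

Let $\mathfrak h\subset\g$ be a Cartan subalgebra. The simple roots are $\beta_s$, and their labels $s$ are called colors. Let $Q_+$ be the set of non-negative integer combinations of simple roots, and let $|\gamma|$ be the height of $\gamma\in Q_+$. Fix an invariant form which is positive on the real span of the roots, and a number $c\ne0$. A variable may carry a color. For $u$ of color $s$ and $v$ of color $p$, put
\[
\zeta(u,v)=1+\frac{c_{sp}}{u-v},\qquad c_{sp}=\frac c2\,(\beta_s,\beta_p).
\]

{\bf The Yangian.} The algebra $Y=Y(\g)$ \cite{Dr2} has generators $X^+_{s,m}=E_{s,m}$, $X^-_{s,m}=F_{s,m}$ and $\xi_{s,m}$, $m\ge0$. They satisfy the Serre relations and
\begin{gather*}
[\xi_{s,m},\xi_{p,n}]=0,\qquad [\xi_{s,0},X^\pm_{p,n}]=\pm(\beta_s,\beta_p)X^\pm_{p,n},\qquad [E_{s,m},F_{p,n}]=\delta_{sp}\,\xi_{s,m+n},\\
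[A_{s,m+1},X^\pm_{p,n}]-[A_{s,m},X^\pm_{p,n+1}]=\pm c_{sp}\,(A_{s,m}X^\pm_{p,n}+X^\pm_{p,n}A_{s,m}),\qquad A=\xi,\ X^\pm .
\end{gather*}
The three types of generators generate subalgebras $Y^+$, $Y^-$ and $Y^0$. A subscript, as in $Y_\gamma$, denotes a weight subspace. We write $E_s=E_{s,0}$, $F_s=F_{s,0}$ and
\[
X_s^\pm(u)=c\sum_{m\ge0}X^\pm_{s,m}u^{-m-1},\qquad \xi_s(u)=1+c\sum_{m\ge0}\xi_{s,m}u^{-m-1}.
\]
For a polynomial $P(x)=\sum P_mx^m$ in a variable of color $s$, let $E_s[P]=\sum P_mE_{s,m}$. For $u$ of color $p$, the relations give
\begin{gather}
\xi_p(u)\,E_s[P]=E_s\Big[P(x)\frac{\zeta(u,x)}{\zeta(x,u)}\Big]\,\xi_p(u),\label{xiE}\\
\big[E_s[P],F_p(u)\big]=\delta_{sp}\,\big(P(u)\xi_s(u)\big)_-.\label{EF}
\end{gather}
Both sides are expanded in $u^{-1}$, and $(\cdot)_-$ keeps the negative powers.

We use the following known facts, for which we refer to \cite{GTLW}.

\begin{itemize}
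\item[(F1)] By the PBW theorem, $Y=Y^-Y^0Y^+$, the algebra $Y^0$ is the polynomial algebra in the $\xi_{s,m}$, and the multiplication $Y^+\otimes Y^0\to Y$ is injective. The zero modes generate $U(\g)$, and the adjoint action of $\g$ on $Y$ is locally finite.

\item[(F2)] Define a linear map $H\colon\mathfrak h\to Y^0$ by $H(\xi_{s,0})=\xi_{s,1}-\frac c2\xi_{s,0}^2$. Then $[H(\hh),X^\pm_{s,m}]=\pm\beta_s(\hh)X^\pm_{s,m+1}$. The shift homomorphism $\tau_z\colon Y\to Y[z]$ fixes $\g$ and sends $H(\hh)$ to $H(\hh)+z\hh$. The elements of $\g$ are primitive for the coproduct $\Delta$, and
\[
\Delta H(\hh)=H(\hh)\otimes1+1\otimes H(\hh)-r_\hh,\qquad r_\hh=c\sum_{\beta>0}\beta(\hh)\,F_\beta\otimes E_\beta .
\]
Here $E_\beta,F_\beta\in\g$ are root vectors with $(E_\beta,F_\beta)=1$.

\item[(F3)] In a finite-dimensional module, $E_s(u)$, $F_s(u)$ and $\xi_s(u)$ are rational functions.

\item[(F4)] The universal $R$-matrix $\cR(z)\in1+z^{-1}(Y\otimes Y)[[z^{-1}]]$ of Drinfeld \cite{Dr1} satisfies
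\[
\cR(z)\,(\tau_z\otimes1)\Delta(y)=(\tau_z\otimes1)\Delta^{\rm op}(y)\,\cR(z),\qquad y\in Y.
\]
It factorizes as $\cR^+\cR^0\cR^-$. The coefficients of $\cR^0$ lie in $Y^0\otimes Y^0$, and those of $\cR^\pm-1$ lie in $\bigoplus_{\gamma\ne0}Y^\pm_{\pm\gamma}\otimes Y^\mp_{\mp\gamma}$.
\end{itemize}

Let $\hh_0\in\mathfrak h$ be defined by $\beta_s(\hh_0)=1$ for all $s$, and put $H=H(\hh_0)$.

For each non-zero $\gamma\in Q_+$ there is a color $s$ with $(\gamma,\beta_s)>0$, because $(\gamma,\gamma)>0$. For such $s$ and any locally finite $\g$-module $M$, the representation theory of $\mathfrak{sl}_2$ shows that
\begin{equation}\label{inj}
E_s\ \text{is injective on}\ M_{-\gamma},\qquad F_s\ \text{is injective on}\ M_{\gamma}.
\end{equation}

{\bf Monodromy matrix.} Let $\pi\colon Y\to\End V$ be a finite-dimensional module, with a basis of vectors $v_i$ of weights $\mu_i$. We write $i\preceq j$ if $i=j$ or $\mu_i-\mu_j\in Q_+\setminus\{0\}$, and we put $\xi^V_s(u)=\pi(\xi_s(u))$. The monodromy matrix is
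\[
T(z)=(\pi\otimes1)\,\cR(z).
\]
When $V$ is the vector module of a classical algebra, this is the usual $RTT$ matrix up to a central factor \cite{Dr1,We}. Such a factor cancels from the recurrence relations.

A model is a $Y$-module $W$, of any dimension, generated by a vacuum vector:
\[
E_s(u)\vac=0,\qquad \xi_s(u)\vac=\alpha_s(u)\vac .
\]
The series $\alpha_s(u)\in1+u^{-1}\CC[[u^{-1}]]$ are arbitrary. By (F4),
\begin{equation}\label{Lambda}
T(z)\vac=\Lambda(z)\vac+\text{terms of lower weight in }W,
\end{equation}
where $\Lambda(z)$ is an invertible series with coefficients in $\pi(Y^0)$. It plays the role of the diagonal matrix of vacuum eigenvalues $\lambda_i(z)$.

{\bf Shuffle product.} Let $\bt=\{\bt^s\}$ be a finite set of colored variables, and let $\deg\bt=\sum_s|\bt^s|\beta_s$. A set used as an argument of $\zeta$, $\alpha$ or $\xi^V$ stands for the product over its elements. For example, $\alpha(\bt)=\prod_s\prod_{t\in\bt^s}\alpha_s(t)$. After ordering the colors, we set
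\[
\delta(\bt)=\prod_{s<p,\ c_{sp}\ne0}\ \prod_{t\in\bt^s,\ t'\in\bt^p}(t-t').
\]

For a vector space $M$ and variables $\bu$, let $M\{\bu\}$ be the space of fractions with numerator in $M[[\bu^{-1}]]$ and with a non-zero scalar polynomial in $\bu^{-1}$ as denominator. An $M$-valued \emph{family} $A$ assigns to a set $\bt$ of each degree an element $A(\bt)$ of $M\{\bt\}$ or $M\{z,\bt\}$, symmetric in the variables of each color. Families are multiplied by the associative product
\[
(A*A')(\bt)=\sum_{\{\tI,\tII\}\vdash\bt}\zeta(\tI,\tII)\,A(\tI)\,A'(\tII),
\]
where the sum runs over all partitions of $\bt$ into two possibly empty subsets.

An element that does not depend on Bethe parameters, such as $T(z)$, is regarded as a family supported on $\bt=\varnothing$. A function of one variable of color $s$ is regarded as a family supported in degree $\beta_s$. In this sense $\xi_s$ is the function $\xi_s(t)$, and $1_s$ is the constant function $1$. The map $A\mapsto A^\alpha$, where $A^\alpha(\bt)=\alpha(\bt)A(\bt)$, respects the product. Multiplication by $\sum_s\beta_s(\hh)\sum_{t\in\bt^s}t$ is a derivation, denoted by $\partial_\hh$. We put $\partial=\partial_{\hh_0}$.

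\begin{lem}\label{shuffle}
The assignment $E_s[P]\mapsto P(t)$ extends to an injective homomorphism $\Psi$ from $Y^+$ to the algebra of scalar families. Each $\delta\,\Psi(y)$ is a polynomial.
\end{lem}

This is the well-known shuffle realization of Feigin--Odesskii type, see \cite{En,HT}. A short proof is included in Appendix~\ref{ApA}.

\subsection{Bethe vectors}

\begin{prop}\label{BV}
There is a unique family $\cB$ with $\cB(\bt)\in Y_{-\deg\bt}\{\bt\}$ such that $\cB(\varnothing)=1$ and
\begin{equation}\label{zm}
[E_s,\cB]=\cB*\xi_s-1_s*\cB\qquad\text{for all } s.
\end{equation}
It has the following properties.
\begin{itemize}
\item[\rm(a)] $\delta(\bt)\cB(\bt)\in Y^-[[\bt^{-1}]][\bt]$.
\item[\rm(b)] In a finite-dimensional module $\cB(\bt)$ is rational. It is regular where $\delta(\bt)\ne0$ and no $t\in\bt^s$ is a pole of $\xi_s(u)$ in that module.
\item[\rm(c)] $[H,\cB]+\partial\cB=c\sum_{\beta>0}|\beta|\,F_\beta\,\Psi(E_\beta)*\cB$.
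\end{itemize}
\end{prop}

The proof is in Appendix~\ref{ApA}. For one parameter of color $s$ one finds $\cB(t)=F_s(t)$. We define the \emph{off-shell Bethe vectors} by $\BB(\bt)=\cB(\bt)\vac$. Equation \eqref{zm} gives the zero mode action
\begin{equation}\label{zmB}
E_s\,\BB(\bt)=\sum_{\deg\tI=\beta_s}\big(\alpha(\tI)\,\zeta(\tII,\tI)-\zeta(\tI,\tII)\big)\,\BB(\tII).
\end{equation}
Section~\ref{sec:classical} shows that for $\mathfrak{gl}_n$ and $\mathfrak o_{2n+1}$ these are the vectors of \cite{LPR1}, up to normalization.

\section{Bethe vectors in $\g$-invariant models}\label{sec:main}

\subsection{Coefficients and extension of the Bethe parameters}

The recurrence relations involve two ingredients. Both depend on $V$ only, and not on the model.

{\bf The matrices $K$ and $\tK$.} Let $K=\pi(\cB)$, and let $\tK=\sum_{n\ge0}(1-K)^{*n}$ be its inverse for the shuffle product. The entries $K_{j,k}(\bt)$ and $\tK_{j,k}(\bt)$ are rational functions. They vanish unless $k\preceq j$ and $\deg\bt=\mu_k-\mu_j$.

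They can be written down without knowing $\cB$. Put
\[
G=c\sum_{\beta>0}|\beta|\,\pi(F_\beta)\,\Psi(E_\beta),\qquad \mathcal D=\partial+\ad\pi(H).
\]
For $\bt\ne\varnothing$, the operator $\mathcal D$ is $\sum_{t\in\bt}t$ plus a constant operator on $\End V$, so it is invertible over the rational functions. Proposition~\ref{BV}(c) gives $\mathcal DK=G*K$, and hence $\mathcal D\tK=-\tK*G$. Therefore $K=\sum_nK^{(n)}$ and $\tK=\sum_n\tK^{(n)}$, where $K^{(0)}=\tK^{(0)}=1$ and
\begin{equation}\label{Kform}
K^{(n+1)}=\mathcal D^{-1}\big(G*K^{(n)}\big),\qquad \tK^{(n+1)}=-\mathcal D^{-1}\big(\tK^{(n)}*G\big).
\end{equation}
The sums are finite because $G$ lowers weights. We write $K_z(\bt)=K(\bt-z)$ and $\tK_z(\bt)=\tK(\bt-z)$.

{\bf The operation $\Z$.} The parameters added to a Bethe vector are determined by the following lemma, proved in Appendix~\ref{ApA}.

\begin{lem}\label{rho}
For each $\nu\in Q_+$ there is a functional on functions $A(\bx)$, $\deg\bx=\nu$, of the form
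\begin{equation}\label{rhoform}
\rho_\nu(A)=\sum_{b}C_b\cdot\big(\mathsf d_b(\delta A)\big)(\bar a_b),
\end{equation}
such that $\rho_\nu(\Psi(y))=\pi(y)$ for all $y\in Y^+_\nu$. Here the sum is finite, $C_b\in(\End V)_\nu$, the $\mathsf d_b$ are differential operators with constant coefficients, and the $\bar a_b$ are numerical values of $\bx$.
\end{lem}

In particular $\rho_0(1)$ is the identity matrix, and $\rho_\nu=0$ for all but finitely many $\nu$. For a family $A$ with $\delta(\bt)A(\bt)\in M[[\bt^{-1}]][\bt]$, define the $\End V\otimes M$-valued family
\begin{equation}\label{Zdef}
(\Z A)(\bt)=\sum_{\nu\in Q_+}\rho_\nu\left(\frac{A(\bx+z,\bt)}{\zeta(\bx+z,\bt)}\right)\xi^V(\bt-z),
\end{equation}
where $\rho_\nu$ acts on the variables $\bx$. After multiplication by $\delta(\bx)$, the only denominators involving $\bx$ have the form $x+z-t+\text{const}$, so \eqref{Zdef} is well defined. We show in Appendix~\ref{ApB} that $\Z\BB$ does not depend on the choice of the $\rho_\nu$.

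The entry $(\Z\BB)_{\ell,k}(\bt)$ is thus obtained by adding to $\bt$ parameters of the form $z+\text{const}$, of total degree $\mu_\ell-\mu_k$. Proposition~\ref{thin} gives it in closed form for a class of modules containing those used in \cite{LPR1}. For general $V$, derivatives with respect to the added parameters occur, for instance when $\pi(E_s(u))$ has a multiple pole.

\subsection{Rectangular recurrence relations for $\g$}

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra and $V$ any finite-dimensional $Y(\g)$-module. In every model,
\begin{equation}\label{master}
(\Z\BB)\,\Lambda(z)=\tK_z*T(z)\,\BB*K_z^\alpha .
\end{equation}
Equivalently, for all indices $\ell$ and $k$,
\begin{equation}\label{rect}
\big((\Z\BB)(\bt)\,\Lambda(z)\big)_{\ell,k}=\sum_{i\preceq\ell}\ \sum_{j\succeq k}\ \sum_{\rm part}\Xi^{\ell,k}_{i,j}(z;\tI,\tII,\tIII)\;T_{i,j}(z)\,\BB(\tII),
\end{equation}
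where
\begin{equation}\label{Xi}
\Xi^{\ell,k}_{i,j}=\tK_{\ell,i}(\tI-z)\,K_{j,k}(\tIII-z)\,\alpha(\tIII)\,\zeta(\tI,\tII)\,\zeta(\tI,\tIII)\,\zeta(\tII,\tIII).
\end{equation}
The last sum in \eqref{rect} runs over the partitions $\{\tI,\tII,\tIII\}\vdash\bt$ with
\[
\deg\tI=\mu_i-\mu_\ell,\qquad \deg\tIII=\mu_k-\mu_j .
\]
\end{thm}

The proof is given in Appendix~\ref{ApB}. The next statement shows that a single auxiliary space is enough to add one parameter of any color.

\begin{cor}\label{elem}
Assume that $\g$ acts non-trivially on $V$. For each color $s$ there are $a\in\CC$ and $C\in(\End V)_{-\beta_s}$ with $\tr\big(C\pi(E_{s,m})\big)=a^m$ for all $m$. If $z+a$ is given the color $s$, then
\[
\BB(\bt\cup\{z+a\})=\zeta(z+a,\bt)\,\tr_V\Big(C\,\big(\tK_z*T(z)\BB*K^\alpha_z\big)(\bt)\,\Lambda(z)^{-1}\,\xi^V(\bt-z)^{-1}\Big).
\]
Consequently every Bethe vector is obtained from $\vac$ by a polynomial in the entries $T_{i,j}$ with $i\prec j$.
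\end{cor}

\begin{proof}
The kernel of $P\mapsto\pi(E_s[P])$ is an ideal of $\CC[x]$, since $[H,E_s[P]]=E_s[xP]$. It is non-zero because $V$ is finite-dimensional, and proper because $\pi(E_s)\ne0$. Let $a$ be a root of its generator. Evaluation at $a$ factors through $P\mapsto\pi(E_s[P])$, and this gives $C$. The functional $\tr(C\rho_\nu)$ vanishes for $\nu\ne\beta_s$, and it is evaluation at $a$ for $\nu=\beta_s$. The formula now follows from \eqref{Zdef} and \eqref{master}. It involves only entries $T_{i,j}$ with $\mu_i-\mu_j\in\beta_s+Q_+$, so the last claim follows by induction on $|\bt|$.
\end{proof}

\subsection{Action formula and on-shell Bethe vectors}

Multiplying \eqref{master} by $K_z$ on the left and by $\tK_z^\alpha$ on the right gives the action of all monodromy entries:
\begin{equation}\label{action}
T(z)\,\BB=K_z*(\Z\BB)\,\Lambda(z)*\tK^\alpha_z .
\end{equation}

Let $\chi$ be a twist, that is, a character $\mu\mapsto\chi^\mu$ of the weight lattice, acting diagonally on $V$. Suppose that $W$ is finite-dimensional. Call a numerical value of $\bt$ \emph{admissible} if no $t\in\bt^s$ is a pole of $\xi_s(u)$ on $W$, and $\zeta(t,t')\ne0,\infty$ for any two different members of $\bt$.

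\begin{thm}\label{onshell}
Let $W$ be finite-dimensional, and let $\bt$ be an admissible solution of the Bethe equations
\begin{equation}\label{BE}
\chi^{\beta_s}\alpha_s(t)=\prod_{t'\in\bt\setminus\{t\}}\frac{\zeta(t,t')}{\zeta(t',t)},\qquad t\in\bt^s .
\end{equation}
Then, for every finite-dimensional auxiliary module $V$,
\[
\tr_V\big(\chi\,T(z)\big)\,\BB(\bt)=\tr_V\big(\chi\,\xi^V(\bt-z)\,\Lambda(z)\big)\,\BB(\bt).
\]
\end{thm}

\begin{proof}
Apart from the series $T(z)$ and $\Lambda(z)$, all factors in \eqref{action} are rational in $z$ and $\bt$. By Proposition~\ref{BV}(b), their denominators remain non-zero polynomials in $z$ at an admissible $\bt$. So \eqref{action} can be specialized to this point.

We have $\tK_z(\tIII)\,\chi=\chi^{\deg\tIII}\,\chi\,\tK_z(\tIII)$. By cyclicity of the trace, $\tr_V(\chi T(z))\BB(\bt)$ equals
\[
\sum_{\rm part}\chi^{\deg\tIII}\alpha(\tIII)\,\zeta(\tI\cup\tII,\tIII)\,\zeta(\tI,\tII)\,\tr_V\Big(\chi\,\tK_z(\tIII)\,K_z(\tI)\,(\Z\BB)(\tII)\,\Lambda(z)\Big).
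\]
The product of \eqref{BE} over $t\in\tIII$ reads
\[
\chi^{\deg\tIII}\alpha(\tIII)\,\zeta(\tI\cup\tII,\tIII)=\zeta(\tIII,\tI\cup\tII).
\]
Hence the sum equals
\[
\tr_V\big(\chi\,(\tK_z*K_z*\Z\BB)(\bt)\,\Lambda(z)\big)=\tr_V\big(\chi\,(\Z\BB)(\bt)\,\Lambda(z)\big).
\]
A matrix of non-zero weight has zero trace, so only the term $\nu=0$ of \eqref{Zdef} contributes.
\end{proof}

The theorem does not assert that $\BB(\bt)\ne0$ at a given solution, nor that the on-shell vectors are complete.

\section{Special cases of the recurrence relations}\label{sec:special}

\subsection{Thin auxiliary modules}

Suppose that $V$ satisfies the following two conditions.
\begin{itemize}
\item[(T1)] Each $v_k$ is an eigenvector of all $\xi_s(u)$, and the collections of eigenvalues $(\xi^k_s(u))_s$ are pairwise different.
\item[(T2)] $\pi(E_s)_{\ell,k}\ne0$ if and only if $\pi(F_s)_{k,\ell}\ne0$.
\end{itemize}
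When these entries are non-zero, we draw an arrow $k\to\ell$ with the label $(s,a)$, where $a=\pi(H)_{\ell,\ell}-\pi(H)_{k,k}$. By (F2) and \eqref{xiE},
\begin{equation}\label{arrow}
\pi(E_s(u))_{\ell,k}=\frac{c\,\pi(E_s)_{\ell,k}}{u-a},\qquad
\pi(F_s(u))_{k,\ell}=\frac{c\,\pi(F_s)_{k,\ell}}{u-a},\qquad
\xi_p^\ell(u)=\xi_p^k(u)\,\frac{\zeta(u,a)}{\zeta(a,u)} .
\end{equation}
We also assume:
\begin{itemize}
\item[(T3)] No directed path carries the same label twice.
\end{itemize}

\begin{prop}\label{thin}
Under {\rm(T1)--(T3)}, $\Lambda(z)$ is diagonal, and its entries satisfy $\lambda_\ell(z)/\lambda_k(z)=\alpha_s(z+a)$ for each arrow $k\to\ell$ with label $(s,a)$.

Let $k=k_0\to k_1\to\dots\to k_n=\ell$ be a path with labels $(s_b,a_b)$, and put $e=\prod_b\pi(E_{s_b})_{k_b,k_{b-1}}$. Then the left-hand side of \eqref{rect} equals
\begin{equation}\label{thinZ}
e\,\lambda_k(z)\,\xi^k(\bt-z)\,\Res_{x_n=a_n}\cdots\Res_{x_1=a_1}\
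\frac{\BB(\bx+z,\bt)}{\zeta(\bx+z,\bt)\prod_{b>b'}\zeta(x_b,x_{b'})}\ \prod_{b=1}^n\frac1{x_b-a_b},
\end{equation}
where $x_b$ has color $s_b$. If there is no path from $k$ to $\ell$, the left-hand side is zero.
\end{prop}

The proof is in Appendix~\ref{ApC}. Suppose that $a_b-a_{b'}+c_{s_bs_{b'}}\ne0$ whenever $b>b'$ and $c_{s_bs_{b'}}\ne0$. Then the first fraction in \eqref{thinZ} is regular at $x_b=a_b$, and the residues simply evaluate it there. This is the case for all paths used below.

If the arrows form a chain $j+1\to j$, with colors $s_j$ and with $\pi(E_{s_j})_{j,j+1}=1$, then the entry $(j,k)$ of \eqref{zm} gives a convenient recursion for $K$:
\begin{equation}\label{chain}
K_{j+1,k}=\delta_{s_j,s_{k-1}}K_{j,k-1}+K_{j,k}*\xi^k_{s_j}-1_{s_j}*K_{j,k},\qquad j\ge k .
\end{equation}
The first term is absent when $v_k$ is the highest vector.

\subsection{Reduction to $\mathfrak{gl}_n$ and $\mathfrak o_{2n+1}$}\label{sec:classical}

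We compare with \cite{LPR1}, setting its twisting parameters to $1$. Long roots have square length $2$. In this subsection a parameter of color $s$ is written as $t+cs/2$, and all functions are expressed through $t$. Let $g(u,v)=c/(u-v)$, $f=1+g$ and $h=f/g$, and put
\[
N(\bt)=\prod_s g\big(\bt^{s+1}+c/2,\bt^s\big)\prod_{s\ge1}h(\bt^s,\bt^s),\qquad \BB'(\bt)=\BB(\bt)/N(\bt).
\]
Dividing all families by $N$ replaces $\zeta$ by a kernel $\omega$. For $u$ of color $s$ and $v$ of color $p$,
\[
\omega(u,v)=\frac{g(u,v)}{h(v,u)}\ \ (p=s\ge1),\qquad h(v,u)\ \ (p=s+1),\qquad \frac1{g(u,v)}\ \ (p=s-1),
\]
and $\omega=\zeta$ in the remaining cases. Products of these factors are the functions $\Omega^R$ and $\Omega^L$ of \cite{LPR1}, and \eqref{zmB} becomes the zero mode action used there.

{\bf The case $\mathfrak{gl}_n$.} Take $\g=\mathfrak{sl}_n$ and $V=\CC^n$, with $\pi(E_{s,m})=(cs/2)^m\mathsf e_{s,s+1}$. All added parameters are equal to $z$, and $\xi^k(\bt-z)$ becomes $f(\bt^k,z)f(z,\bt^{k-1})$. We use \eqref{chain}, the relation $[\pi(E_s),\tK]=\tK*1_s-\xi^V_s*\tK$ implied by \eqref{zm}, and the identity $h(v,u)-1/g(v,u)=1$. They give
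\[
(K_z)_{j,k}/N=g(t^k,z)\quad(j>k),\qquad (\tK_z)_{\ell,i}/N=g(z,t^{\ell-1})\quad(i<\ell).
\]
For $\ell<k$ the product of kernels in \eqref{thinZ} telescopes. The left-hand side of \eqref{rect}, divided by $N(\bt)$, is
\[
\lambda_k(z)\,g(z,\bt^{\ell-1})\,h(\bt^\ell,z)\,h(z,\bt^{k-1})\,g(\bt^k,z)\;
\BB'\big(\bt^1,\dots,\{\bt^\ell,z\},\dots,\{\bt^{k-1},z\},\dots,\bt^{n-1}\big).
\]
Since $\omega(\tI,\tIII)=1$ here, \eqref{rect} is exactly \cite[Theorem 3.1]{LPR1}.

{\bf The case $\mathfrak o_{2n+1}$.} The colors are $0,\dots,n-1$, the basis is $v_{-n},\dots,v_n$, and $\pi(E_s)=\mathsf e_{s,s+1}-\mathsf e_{-s-1,-s}$. The arrow $s+1\to s$ adds $z$ to $\bt^s$. The arrow $-s\to-s-1$ adds $z_s=z-c(s-1/2)$. For the full path from $n$ to $-n$, with the set $\bu$ of added parameters, one finds $e=(-1)^n$ and
\[
\prod_{b>b'}\omega(u_b,u_{b'})=\frac{(-1)^{n-1}}{n-1/2},\qquad
\omega(\bu,\bt)=\frac{g(z,\bt^{n-1})\,g(z_n,\bt^{n-1})\,h(z,\bt^0)}{g(z_1,\bt^0)} .
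\]
The eigenvalue $\xi^n(\bt-z)$ becomes $f(z,\bt^{n-1})$. The entry $(-n,n)$ of \eqref{rect} is therefore
\[
T_{-n,n}(z)\,\BB'(\bt)=-\Big(n-\frac12\Big)\lambda_n(z)\,\frac{g(z_1,\bt^0)}{h(z,\bt^0)}\,\frac{h(z,\bt^{n-1})}{g(z_n,\bt^{n-1})}\;\BB'(\bt\cup\bu).
\]
This is \cite[(4.1)--(4.3)]{LPR1}. Together with the zero mode action it determines the Bethe vectors \cite{LPR1,LPR2}. So the $\BB'$ are the vectors of \cite[Theorem 4.1]{LPR1}. We do not rederive the factorized form of the coefficients found there.

\subsection{The case of $G_2$}

Let $\beta_1$ be the short simple root, with $(\beta_1,\beta_1)=2$, and take $c=2$. Then $c_{11}=2$, $c_{12}=-3$ and $c_{22}=6$. The seven-dimensional representation of $G_2$ extends to the Yangian \cite{CP}. It is a chain, and after a shift its labels are
\[
(s_1,\dots,s_6)=(1,2,1,1,2,1),\qquad (a_1,\dots,a_6)=(-6,-3,0,-2,1,4).
\]
They are found from $\xi^1_1(u)=(u+8)/(u+6)$, $\xi^1_2(u)=1$ and \eqref{arrow}, each $a_j$ being the new pole of $\xi^j_{s_j}$. In particular,
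\[
\xi^3_2(u)=\frac{u-3}{u+3},\qquad \xi^4_1(u)=\frac{(u+4)(u-2)}{u(u+2)},\qquad \xi_2^4(u)=1 .
\]
For $(\ell,k)=(3,4)$, Theorem~\ref{main} adds one parameter of color $1$:
\begin{equation}\label{G2}
\BB\big(\{\bt^1,z\},\bt^2\big)=\frac1{\lambda_4(z)}\prod_{t\in\bt^1}\frac{t-z+2}{t-z+4}\prod_{t\in\bt^2}\frac{t-z+3}{t-z}\
\sum_{i=1}^3\sum_{j=4}^7\sum_{\rm part}\Xi^{3,4}_{i,j}\;T_{i,j}(z)\,\BB(\tII).
\end{equation}
Let $x,x_1,x_2$ have color $1$, let $y$ have color $2$, and put $\eta=(y-x_1)(y-x_2)$. The entries needed in \eqref{Xi} are $\tK_{3,3}=K_{4,4}=1$ and
\begin{gather*}
\tK_{3,2}=-\frac6{y+3},\qquad \tK_{3,1}=-\frac{12}{(y+3)(y-x)},\\
K_{5,4}=\frac4{x+2},\qquad K_{6,4}=\frac{24}{(x+2)(y-x)},\qquad K_{7,4}=-\frac{48\,(x_1+x_2+6)}{(x_1+2)(x_2+2)\,\eta}.
\end{gather*}
They follow from \eqref{chain} and $\tK*K=1$, through the intermediate values
\begin{gather*}
K_{2,1}=\frac2{x+6},\qquad K_{3,2}=\frac6{y+3},\qquad K_{4,3}=\frac4x,\qquad K_{5,3}=\frac{16}{x_1x_2},\\
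K_{3,1}=\frac{12}{(x+6)(y-x)},\qquad K_{4,2}=-\frac{24}{(y+3)(y-x)},\\
K_{4,1}=-\frac{48\,(x_1+x_2+14)}{(x_1+6)(x_2+6)\,\eta},\qquad K_{5,2}=\frac{96}{(y+3)\,\eta},\qquad K_{6,3}=\frac{96\,(y-3)}{x_1x_2\,\eta}.
\end{gather*}
For $\bt^1=\varnothing$, the relation with $(\ell,k)=(2,3)$ has a single term and gives
\[
\BB(\varnothing,\bt^2)=\prod_{t\in\bt^2}\frac{T_{2,3}(t+3)}{\lambda_3(t+3)}\,\vac .
\]
This formula and \eqref{G2} produce every off-shell Bethe vector of a $G_2$-invariant model.

\section{Conclusion}\label{sec:concl}

The rectangular recurrence relations and the action formulas are two forms of the identity \eqref{master}, which holds for all simple Lie algebras and all finite-dimensional auxiliary spaces. The rectangular shape reflects the triangularity of $K$ and $\tK$. The cardinalities of the partitions are differences of weights of $V$, and the shifts of the added parameters come from the poles of the currents in $V$. Natural next steps are the scalar products and norms for the exceptional algebras, and the trigonometric and supersymmetric analogues of \eqref{master}. We have not treated these.

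\appendix

\section{Proofs of Lemmas \ref{shuffle}, \ref{rho} and Proposition \ref{BV}}\label{ApA}

{\bf Proof of Lemma \ref{shuffle}.} Define $\Psi$ first on the free algebra generated by the $E_{s,m}$. For a word $y=E_{s_1}[P_1]\cdots E_{s_n}[P_n]$ we have
\begin{equation}\label{word}
\Psi(y)(\bt)=\sum\ \prod_bP_b(t_b)\prod_{b<b'}\zeta(t_b,t_{b'}).
\end{equation}
The sum runs over the orderings $(t_1,\dots,t_n)$ of $\bt$ in which $t_b$ has color $s_b$. The simple poles between variables of the same color cancel by symmetry, so $\delta\Psi(y)$ is a polynomial.

We prove by induction on $|\nu|$ that an element $y$ of weight $\nu$ vanishes in $Y$ if and only if $\Psi(y)=0$. The case $\nu=0$ is trivial. Otherwise choose $s$ with $(\nu,\beta_s)>0$, and let $u$ have color $s$. For a word, define
\[
y'(u)=\sum_{b:\,s_b=s}P_b(u)\prod_{d<b}E_{s_d}[P_d]\ \prod_{d>b}E_{s_d}\Big[P_d(x)\frac{\zeta(u,x)}{\zeta(x,u)}\Big]=\sum_my_mu^m,
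\]
with ordered products, and extend this linearly. Equations \eqref{word}, \eqref{xiE} and \eqref{EF} give
\[
\Psi(y'(u))(\bt)=\frac{\Psi(y)(\bt,u)}{\zeta(\bt,u)},\qquad [y,F_s(u)]=\big(y'(u)\xi_s(u)\big)_-\ \text{ in }Y.
\]
For $n\ge0$, the coefficient of $u^{-n-1}$ in the last expression is the finite sum $y_{-n-1}+c\sum_{m\ge0}y_{m-n}\xi_{s,m}$.

By \eqref{inj}, $y$ vanishes in $Y$ if and only if $[y,F_s(u)]=0$. By (F1), this holds if and only if all $y_m$ vanish in $Y$. By the induction hypothesis this is equivalent to $\Psi(y'(u))=0$, that is, to $\Psi(y)=0$. \qed

\medskip
{\bf Proof of Lemma \ref{rho}.} Let $q(u)$ be a common denominator of the matrices $\pi(E_s(u))$. Since $cE_s[P]$ is the coefficient of $u^{-1}$ in $P(u)E_s(u)$, we have $\pi(E_s[qP])=0$ for all $P$.

Let $S$ be the Noetherian ring of polynomials in $\bx=\{x_1,\dots,x_n\}$ that are symmetric in each color. The ideal $\mathfrak a=S\cap(q(x_1),\dots,q(x_n))$ has finite codimension in $S$. For a sequence of colors $\mathbf s$, extend the notation for words linearly to elements $E_{\mathbf s}[P]$ with $P\in\CC[\bx]$. By \eqref{word},
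\[
\Psi(E_{\mathbf s}[QP])=Q\,\Psi(E_{\mathbf s}[P]),\qquad Q\in S .
\]
Hence $\mathcal I=\delta\Psi(Y_\nu^+)$ is an ideal of $S$. By Lemma~\ref{shuffle}, $\delta\Psi(y)\mapsto\pi(y)$ is a well-defined linear map $\mathcal I\to(\End V)_\nu$. It vanishes on $\mathfrak a\mathcal I$.

By the Artin--Rees lemma, $\mathcal I\cap\mathfrak a^m\subset\mathfrak a\mathcal I$ for some $m$. The map therefore extends to a linear map on $S$ that vanishes on $\mathfrak a^m$. Compose it with the average over color-preserving permutations. The result is a linear map on $\CC[\bx]$ that vanishes on $\mathfrak a^m\CC[\bx]$, an ideal of finite codimension. Any such map is a finite combination of derivatives at points. \qed

\medskip
{\bf Expansion at infinity.} For $A\in M\{\bu\}$, let $\iota A\in(M\otimes\CC(\bu))((w^{-1}))$ be the expansion of $A(\bu+w)$ at $w=\infty$, all variables being shifted by the same $w$.

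The map $\iota$ is injective. It suffices to check this on $M[[\bu^{-1}]]$. There $\iota$ preserves the total degree in $(\bu,w)$, and each homogeneous component is a Laurent polynomial, whose expansion vanishes only if it is zero.

The map $\iota$ also respects products and fixes rational functions of differences of the variables. It commutes with derivatives and with the substitutions used in \eqref{Zdef}.

\medskip
{\bf Proof of Proposition \ref{BV}.} The right-hand side of \eqref{zm} in degree $\gamma$ involves $\cB$ only in degree $\gamma-\beta_s$. Uniqueness therefore follows from \eqref{inj}.

For existence we use an element $J$ which is $\cR^-(-w)^{-1}$ in the notation of \cite{GTLW}. Step~1 and the reduction to rank one in Step~2 follow Section~4 of that paper. We give the arguments in full.

\emph{Step 1.} Consider the algebra $\widehat A=\prod_{\gamma\in Q_+}(Y\otimes Y^+_\gamma)((w^{-1}))$, graded by $\gamma$, and its derivations
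\[
D_\hh=\ad\big(H(\hh)\otimes1+1\otimes H(\hh)+w\,1\otimes\hh\big).
\]
In degree $\gamma$, the operator $D_\hh$ is $w\gamma(\hh)$ plus an operator independent of $w$. It is thus invertible when $\gamma(\hh)\ne0$. By recursion on $|\gamma|$, there is a unique $J\in\widehat A$ with $J_0=1$ and
\begin{equation}\label{Jeq}
D_{\hh_0}J=r_{\hh_0}J,
\end{equation}
and $J_\gamma\in(Y^-_{-\gamma}\otimes Y^+_\gamma)[[w^{-1}]]$. Solving in degree $\beta_s$ gives $(1\otimes\Psi)J_{\beta_s}=F_s(t+w)$.

Put $\Delta_w=(1\otimes\tau_w)\Delta$. The elements $\Delta_wH(\hh)$ commute with each other, so the operators $D_\hh-r_\hh$ on $\widehat A$ commute. Hence $(D_\hh-r_\hh)J$ solves \eqref{Jeq} and has no component of degree $0$. It must vanish, so $D_\hh J=r_\hh J$ for every $\hh$.

\emph{Step 2.} Fix $s$ and let $\cE=J^{-1}(E_s\otimes1+1\otimes E_s)J$. By Step 1,
\[
D_\hh\cE=J^{-1}\,[\Delta_wH(\hh),\Delta_wE_s]\,J=\beta_s(\hh)\,J^{-1}\Delta_w(E_{s,1})J .
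\]
If $\gamma$ is not a multiple of $\beta_s$, choose $\hh$ with $\beta_s(\hh)=0\ne\gamma(\hh)$. This shows that $\cE$ has no component of degree $\gamma$. So $\cE=\sum_{m\ge0}\cE_m$, where $\cE_m$ has coefficients in $Y_{(1-m)\beta_s}\otimes Y^+_{m\beta_s}$. The first two terms satisfy
\[
\cE_0=E_s\otimes1,\qquad (1\otimes\Psi)\cE_1=1+[E_s,F_s(t+w)]=\xi_s(t+w).
\]

We claim that $\cE_m=0$ for $m\ge2$. Write $D=D_{\hh_0}$. The relation $[E_{s,1},E_s]=c_{ss}E_s^2$ in $Y$ implies
\begin{equation}\label{quad}
[D\cE,\cE]=c_{ss}\,\cE^2 .
\end{equation}
The element $\cE_1$ satisfies \eqref{quad} by itself. Indeed, $1\otimes\Psi$ is injective and sends $[D\cE_1,\cE_1]-c_{ss}\cE_1^2$ to
\[
\xi_s(t_1+w)\,\xi_s(t_2+w)\,\Psi\big([E_{s,1}+wE_s,E_s]-c_{ss}E_s^2\big)=0 .
\]
Suppose that $m\ge2$ is minimal with $\cE_m\ne0$. The component of \eqref{quad} of degree $m\beta_s$ is then
\[
[D\cE_m,\cE_0]+[D\cE_0,\cE_m]=c_{ss}(\cE_0\cE_m+\cE_m\cE_0).
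\]
Let $Lw^d$ be the leading term of $\cE_m$. The coefficient of $w^{d+1}$ gives $m[L,E_s\otimes1]=0$. By \eqref{inj}, $L=0$. This contradiction proves the claim.

Applying $1\otimes\Psi$ to $(E_s\otimes1+1\otimes E_s)J=J(\cE_0+\cE_1)$, we find that $\widehat\cB=(1\otimes\Psi)J$ satisfies
\begin{equation}\label{zmhat}
[E_s,\widehat\cB]=\widehat\cB*\iota\xi_s-1_s*\widehat\cB\qquad\text{for all } s.
\end{equation}

\emph{Step 3.} For each $\gamma\ne0$, choose $s$ as in \eqref{inj} and a linear left inverse $L_\gamma$ of $\ad E_s\colon Y_{-\gamma}\to Y_{\beta_s-\gamma}$. Define recursively $\cB(\varnothing)=1$ and
\begin{equation}\label{Brec}
\cB(\bt)=L_\gamma\big((\cB*\xi_s-1_s*\cB)(\bt)\big),\qquad\deg\bt=\gamma .
\end{equation}
By \eqref{zmhat} and induction,
\begin{equation}\label{iotaB}
\iota\cB=(1\otimes\Psi)J .
\end{equation}
Since $\iota$ is injective, \eqref{zmhat} gives \eqref{zm} for all colors, and \eqref{Jeq} gives (c). Injectivity of $\iota$ for $M=Y/Y^-$ shows that $\cB$ takes values in $Y^-$.

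Assume (a) in lower degrees. By \eqref{Brec}, the product of $\delta(\bt)\cB(\bt)$ with the Vandermonde determinants of the sets $\bt^s$ lies in $Y^-[[\bt^{-1}]][\bt]$. This product is antisymmetric in each color, so it is divisible by these determinants. This proves (a).

In a finite-dimensional module $U$, equation \eqref{zm} gives the recursion \eqref{Brec} with a left inverse chosen in $\End U$. Let $q_s$ be the denominator of $\xi_s(u)$ in $U$. The same induction shows that $\delta(\bt)\prod_sq_s(\bt^s)\,\cB(\bt)$ acts on $U$ as a polynomial. This proves (b). \qed

\section{Proof of Theorem \ref{main}}\label{ApB}

We first describe $\Z$ on the image of $\Psi$.

\begin{lem}\label{Phi}
For any choice of the $\rho_\nu$, the map $\Phi=\Z\circ\Psi$ is a homomorphism from $Y^+$ to the algebra of $\End V$-valued families, and
\begin{equation}\label{Phigen}
\Phi(E_s[P])=\pi\big(E_s[P(x+z)]\big)+P(t)\,\xi^V_s(t-z).
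\end{equation}
The two terms have degrees $0$ and $\beta_s$.
\end{lem}

\begin{proof}
By Lemma~\ref{rho}, for polynomials $P_b$,
\begin{equation}\label{jets}
\rho_\nu(P_1*\dots*P_n)=\pi(E_{s_1}[P_1])\cdots\pi(E_{s_n}[P_n]).
\end{equation}
Both sides depend only on finitely many derivatives of the $P_b$ at a finite set of points. So the definition of $\pi(E_s[P])$ extends to rational functions regular at these points. Equation \eqref{jets}, and the image of \eqref{xiE} in $V$ for generic $u$, remain valid for such functions.

Let $y=E_{s_1}[P_1]\cdots E_{s_n}[P_n]$, and give $z$ and $\bt$ generic values. Expand the shuffle product of the $n$ right-hand sides of \eqref{Phigen} at $\bt$. A term corresponds to a subset $B\subset\{1,\dots,n\}$ and a color-preserving bijection $b\mapsto t_b$ from $B$ to $\bt$. After the factors $\xi^V$ are moved to the right by \eqref{xiE}, this term is
\[
\prod_{b\in B}P_b(t_b)\prod_{\substack{b,b'\in B\\ b<b'}}\zeta(t_b,t_{b'})\ \prod_{d\notin B}\pi\big(E_{s_d}[\widehat P_d]\big)\ \xi^V(\bt-z),
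\]
where
\[
\widehat P_d(x)=P_d(x+z)\prod_{b\in B,\ b<d}\frac{\zeta(t_b,x+z)}{\zeta(x+z,t_b)} .
\]
Now expand $\Psi(y)(\bx+z,\bt)/\zeta(\bx+z,\bt)$ by \eqref{word}. The orderings that put $t_b$ in position $b$ for each $b\in B$ add up to the same scalar prefactor, times the shuffle product of the $\widehat P_d$ with $d\notin B$. By \eqref{jets} and \eqref{Zdef}, their contribution to $\Z\Psi(y)$ is exactly the term above. Summing over all terms proves the lemma.
\end{proof}

By \eqref{iotaB} and the properties of $\iota$, which now shifts $z$ as well,
\begin{equation}\label{iotaZ}
\iota(\Z\cB)=(1\otimes\Phi)J .
\end{equation}
In particular, $\Z\cB$ and $\Z\BB$ do not depend on the choice of the $\rho_\nu$.

The theorem is equivalent to the equality of the two $\End V\otimes W$-valued families
\[
X=T(z)\,\BB*K_z^\alpha,\qquad X'=K_z*(\Z\BB)\,\Lambda(z).
\]

{\bf Zero modes.} For every positive root $\beta$,
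\begin{gather}
\BB*\Psi(E_\beta)^\alpha=\big(E_\beta+\Psi(E_\beta)\big)*\BB,\label{int1}\\
K_z*\Phi(E_\beta)=\big(\pi(E_\beta)+\Psi(E_\beta)\big)*K_z .\label{int2}
\end{gather}
For a simple root, \eqref{int1} is \eqref{zmB}. For a simple root, \eqref{int2} is the image of \eqref{zm} in $V$ with $\bt$ replaced by $\bt-z$, because $\Phi(E_s)=\pi(E_s)+\xi_s^V(t-z)$. Both relations are preserved under commutators, and each of the four expressions in $E_\beta$ is a Lie algebra homomorphism on the span of the positive root vectors. So the relations hold for all $\beta$.

{\bf A derivation.} On $\End V\otimes Y$-valued families, consider the derivation
\[
\nabla=\ad\big(\pi(H)+z\,\pi(\hh_0)+H\big)+\partial .
\]
Let $H\vac=\theta\vac$. On $\End V\otimes W$-valued families we use the same formula with $\ad H$ replaced by $H-\theta$, so that the Leibniz rule still holds. Put
\[
r_{VW}=c\sum_{\beta>0}|\beta|\,\pi(F_\beta)E_\beta,\qquad r_{WV}=c\sum_{\beta>0}|\beta|\,F_\beta\,\pi(E_\beta),\qquad G_W=c\sum_{\beta>0}|\beta|\,F_\beta\,\Psi(E_\beta).
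\]
We claim that
\begin{gather}
\nabla T=r_{WV}T-Tr_{VW},\qquad T*(G+G_W)=(G+G_W)*T,\qquad \nabla\Lambda=0,\label{n1}\\
\nabla\BB=G_W*\BB,\qquad\nabla K_z=G*K_z,\label{n2}\\
\nabla(\Z\BB)=c\sum_{\beta>0}|\beta|\,F_\beta\,\Phi(E_\beta)*\Z\BB .\label{n3}
\end{gather}

The first two relations in \eqref{n1} follow from (F4) with $y=H$ and $y=F_\beta$. The third holds because $\Lambda$ has coefficients in $\pi(Y^0)$.

The relations \eqref{n2} follow from Proposition~\ref{BV}(c). For the second one, note that $\ad\pi(\hh_0)$ acts on $K(\bt-z)$ as $-|\bt|$, and that $G$ depends only on differences of the variables.

To prove \eqref{n3}, let $\nabla_1=\ad\pi(\hh_0)+|\bt|$. This is a derivation, and $\iota\nabla=(\nabla+w\nabla_1)\iota$. For $y\in Y^+$ we have
\[
\nabla\Phi(y)=\Phi([H,y]),\qquad\nabla_1\Phi(y)=\Phi([\hh_0,y]).
\]
Indeed, these hold on generators by \eqref{Phigen}, and they extend to products by Lemma~\ref{Phi}. Applying $1\otimes\Phi$ to \eqref{Jeq} and using \eqref{iotaZ}, we get
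\[
\iota\nabla(\Z\cB)=c\sum_{\beta>0}|\beta|\,F_\beta\,\Phi(E_\beta)*\iota(\Z\cB).
\]
The family $\Phi(E_\beta)$ depends only on differences of the variables, so it is fixed by $\iota$. Since $\iota$ is injective, \eqref{n3} follows by acting on $\vac$.

{\bf The common equation.} By \eqref{n2} and \eqref{int1},
\begin{align*}
\nabla(\BB*K_z^\alpha)&=G_W*\BB*K_z^\alpha+c\sum_{\beta>0}|\beta|\,\pi(F_\beta)\,\BB*\Psi(E_\beta)^\alpha*K_z^\alpha\\
&=(G_W+r_{VW}+G)*\BB*K_z^\alpha .
\end{align*}
Combining this with \eqref{n1} gives
\begin{equation}\label{common}
\nabla X=(G+G_W+r_{WV})*X .
\end{equation}
On the other hand, \eqref{n1}--\eqref{n3} and \eqref{int2} give
\[
\nabla X'=G*X'+c\sum_{\beta>0}|\beta|\,F_\beta\,K_z*\Phi(E_\beta)*(\Z\BB)\Lambda=(G+r_{WV}+G_W)*X'.
\]
So the difference $U=X-X'$ satisfies \eqref{common}.

{\bf End of the proof.} For $\kappa,\gamma\in Q_+$, let $U_{\kappa,\gamma}$ be the component of $U(\bt)$, $\deg\bt=\gamma$, with values in $\End V\otimes Y^-_{-\kappa}\vac$. The total weight of $U(\bt)$ is that of the vacuum minus $\gamma$. Hence the $\End V$ factor of $U_{\kappa,\gamma}$ has weight $\kappa-\gamma$.

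By \eqref{Lambda} and \eqref{Zdef}, the components of $X$ and $X'$ with $\kappa=\gamma=0$ are both $\Lambda(z)\vac$. Thus $U_{0,0}=0$.

Suppose that $U\ne0$, and choose a non-zero $U_{\kappa,\gamma}$ with $|\kappa|+|\gamma|$ minimal. The operator $\nabla$ preserves $(\kappa,\gamma)$, while $G$, $G_W$ and $r_{WV}$ strictly increase $|\kappa|+|\gamma|$. So \eqref{common} gives $\nabla U_{\kappa,\gamma}=0$, that is,
\[
\Big((|\kappa|-|\gamma|)\,z+\sum_{t\in\bt}t\Big)\,U_{\kappa,\gamma}=-\big(\ad\pi(H)+H-\theta\big)\,U_{\kappa,\gamma}.
\]
The linear form on the left is non-zero because $(\kappa,\gamma)\ne(0,0)$. The operator on the right does not depend on $z$ or $\bt$. Clear the scalar denominator of $U_{\kappa,\gamma}$ and take its homogeneous component of highest total degree in $z$ and $\bt$. This is a non-zero Laurent polynomial annihilated by a non-zero linear form, which is impossible.

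Hence $X=X'$. Multiplying by $\tK_z$ on the left gives \eqref{master}, and \eqref{rect} is its entry $(\ell,k)$. \qed

\section{Proof of Proposition \ref{thin}}\label{ApC}

The matrix $\Lambda(z)$ is diagonal by (T1). If there is no path from $k$ to $\ell$, then $\pi(y)_{\ell,k}=0$ for all $y\in Y^+$, and we may choose $(\rho_\nu)_{\ell,k}=0$. Given a path, consider the functional
\[
A\mapsto e\,\Res_{x_n=a_n}\cdots\Res_{x_1=a_1}\frac{A(\bx)}{\prod_{b>b'}\zeta(x_b,x_{b'})\prod_b(x_b-a_b)} .
\]
It is a finite combination of derivatives of $\delta A$ at one point. We show by induction on $n$ that it sends $\Psi(y)$ to $\pi(y)_{\ell,k}$ for every word $y$ of weight $\nu=\mu_\ell-\mu_k$. It can then be taken as $(\rho_\nu)_{\ell,k}$, and \eqref{thinZ} follows from \eqref{Zdef}.

The case $n=0$ is trivial. For $n\geq1$, put $j=k_{n-1}$ and $(s,a)=(s_n,a_n)$. Let $M(u)$ be the sum of the matrices obtained from $\pi(y)$ by replacing one factor $\pi(E_s[P])$ of color $s$ by $P(u)\xi^V_s(u)$. By \eqref{EF}, the difference $M(u)-[\pi(y),\pi(F_s(u))]$ is a polynomial in $u$. Moving $\xi_s^V(u)$ to the left and using \eqref{jets}, as in Lemma~\ref{Phi}, gives
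\begin{equation}\label{Mu}
M(u)_{j,k}=\xi^j_s(u)\ \rho_{\nu-\beta_s}\left(\frac{\Psi(y)(\bx,u)}{\zeta(u,\bx)}\right)_{j,k}
\end{equation}
for any choice of $\rho_{\nu-\beta_s}$.

By (T3), no arrow with label $(s,a)$ ends at $k$ or at $j$. By (T1) and \eqref{arrow}, the only arrow with this label that starts at $j$ is $j\to\ell$. The polar part of $M(u)_{j,k}$ at $u=a$ is therefore
\[
-\frac{c\,\pi(F_s)_{j,\ell}\,\pi(y)_{\ell,k}}{u-a}.
\]
In the same way, $\xi_s^j(u)=1+[\pi(E_s),\pi(F_s(u))]_{j,j}$ has the polar part
\[
-\frac{c\,\pi(F_s)_{j,\ell}\,\pi(E_s)_{\ell,j}}{u-a},
\]
which is non-zero by (T2). So the last factor in \eqref{Mu} is regular at $u=a$, with value $\pi(y)_{\ell,k}/\pi(E_s)_{\ell,j}$. Express this factor by the induction hypothesis and put $u=x_n$. This completes the induction.

Finally, for an arrow $k\to\ell$ with label $(s,a)$, the relation \eqref{rect} with $\bt=\varnothing$ reads
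\[
T_{\ell,k}(z)\vac=\pi(E_s)_{\ell,k}\,\lambda_k(z)\,F_s(z+a)\vac .
\]
Apply $E_s$ to both sides and use $[E_s,T(z)]=[T(z),\pi(E_s)]$. This gives $\lambda_\ell(z)-\lambda_k(z)=\lambda_k(z)(\alpha_s(z+a)-1)$, as required. \qed

\end{document}
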